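\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The exact range of shadowing for nonautonomous dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
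Let $(A_n)_{n\in\Z}$ be any sequence of bounded operators on a Banach space and let $(c_n)_{n\in\Z}$ be bounded and nonnegative. We give a necessary and sufficient condition for all systems $x_{n+1}=A_nx_n+f_n(x_n)$ with $\Lip(f_n)\le c_n$ to have the Lipschitz shadowing property, and we compute the best constant for this class. The condition is the same for all admissible ways of measuring errors. Under it, the shadowing trajectory can be chosen continuously and obeys an exponentially localized estimate. This turns theorems of Backes and Dragi\v cevi\'c and of Dragi\v cevi\'c and Pituk into a sharp characterization. As an application, for nonlinear systems with uniformly continuous derivatives we show that Lipschitz shadowing alone is robust and implies $l^p$-shadowing and topological stability.
\end{abstract}

\keywords{Shadowing, nonautonomous systems, Lipschitz perturbations, stability radius}
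\subjclass[2020]{Primary: 37C50; Secondary: 34D09, 34D10.}
\maketitle

\section{Introduction}
Consider a difference equation $x_{n+1}=F_n(x_n)$, $n\in\Z$, on a Banach space $X$. A sequence $(y_n)_{n\in\Z}$ is a \emph{pseudotrajectory} if its errors
\[
e_n=y_{n+1}-F_n(y_n)
\]
are small, and the equation has the \emph{shadowing property} if such sequences stay near exact solutions. One speaks of \emph{Lipschitz shadowing} when the distance to a solution is at most a fixed multiple of the size of the errors. These properties justify long numerical computations and underlie many stability theorems. Accounts of the classical theory can be found in~\cite{Pal,Pil}.

We are mainly concerned with semilinear equations
\begin{equation}\label{nnd}
x_{n+1}=A_nx_n+f_n(x_n),\quad n\in\Z .
\end{equation}
Extending a result of Bernardes et al.~\cite{BCDMP} on a single operator, Backes and Dragi\v cevi\'c~\cite{BD1} proved Lipschitz shadowing for~\eqref{nnd}, with errors measured in any admissible sequence space $B$. They assumed that the $A_n$ are invertible, uniformly bounded and admit an exponential dichotomy, and that the $f_n$ are bounded, with small and H\"older continuous derivatives. They later allowed exponential trichotomies and small Lipschitz perturbations~\cite{BD2}, as well as more general dichotomies~\cite{BD3}.

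In infinite dimensions, shadowing need not come from a splitting of the space: there are operators with shadowing that are not generalized hyperbolic~\cite{MTST,Pituk}. Dragi\v cevi\'c and Pituk~\cite{DP} characterized the shadowing of a sequence of invertible operators by an exponentially decaying family of nonlinear Green maps. They also proved that shadowing passes to~\eqref{nnd} if the maps $A_n+f_n$ are homeomorphisms and $\sup_n\Lip(f_n)$ is sufficiently small~\cite[Theorem~3.4]{DP}. This is the closest earlier result. In a different direction, Dragi\v cevi\'c and Onitsuka~\cite{DO} treat differentiable, possibly non-Lipschitz, equations on a half-line whose variational equations have a Lipschitz family of linear solution operators.

These perturbation results give sufficient conditions. The usual iteration argument works when $\sup_n\Lip(f_n)<1/K$, where $K$ is a shadowing constant of the linear part. This bound depends on $B$ and can miss the true threshold by an arbitrarily large factor (Example~\ref{ex:gap}). Our objective is to find the exact condition. We show that all equations~\eqref{nnd} with $\Lip(f_n)\le c_n$ have $B$-Lipschitz shadowing \emph{if and only if}
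\[
\kappa:=\inf\sum_{n\in\Z}\bigl(\|\xi_{n-1}-A_n^*\xi_n\|-c_n\|\xi_n\|\bigr)_+>0,
\]
the infimum being over finitely supported sequences in $X^*$ with $\sum_n\|\xi_n\|=1$. In that case, for each $K>1/\kappa$ there is $\theta\in(0,1)$ such that every pseudotrajectory is shadowed by a solution with
\[
\|x_n-y_n\|\le K\sup_{k\in\Z}\theta^{|n-k|}\|e_k\|,\quad n\in\Z,
\]
and no $K<1/\kappa$ will do. The space $X$ is arbitrary, the $A_n$ need not be invertible or uniformly bounded, and the $f_n$ need not be differentiable or bounded. It follows that nonlinear perturbations have exactly the same worst shadowing constant as linear ones of the same size. We also determine when the shadowing solution is unique.

The method does not require a linear part. For systems with uniformly continuous derivatives, we show that Lipschitz shadowing implies the above estimate, persists under small Lipschitz perturbations, and yields semiconjugacies in both directions. Tikhomirov~\cite{Tik} obtained such semiconjugacies under the stronger hypothesis of generalized hyperbolicity.

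The main step is Lemma~\ref{lem:sep}, which produces one correction that reduces the errors for all perturbations in the class at once. It is related to open mapping theorems for maps approximated by convex sets of operators, such as that of Fabian and Preiss~\cite{FP}, but needs no reflexivity. The remaining tools are adapted from earlier work. Successive corrections go back to Graves~\cite{Gr}, and their combination with finite-time continuous selections and averaging appears in~\cite{Tik}. Rescaling a shadowing problem to reach a linear one is an idea of Pilyugin and Tikhomirov~\cite{PT}. Exponential weights are a standard device, used in this context in~\cite{DP}; for the independence of lower bounds from the sequence space, compare~\cite{ABK}.

Section~\ref{Prel} fixes the notation and introduces $\kappa$. The main results are proved in Section~\ref{MR}, and Section~\ref{App} is devoted to applications.

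\section{Preliminaries}\label{Prel}
Throughout, $X\ne\{0\}$ is a real Banach space (complex spaces are regarded as real), and $\mathcal L(X)$ is the space of bounded operators with its norm topology. Sequences are indexed by $\Z$, the shift is $(\sigma\bx)_n=x_{n+1}$, and $t_+=\max\{t,0\}$.

\subsection{Banach sequence spaces}
As in~\cite{BD1}, a Banach space $B$ of real sequences is called \emph{admissible} if:
\begin{enumerate}
\item whenever $\mathbf s'\in B$ and $|s_n|\le|s_n'|$ for all $n$, we have $\mathbf s\in B$ and $\|\mathbf s\|_B\le\|\mathbf s'\|_B$;
\item $\sigma$ maps $B$ isometrically onto itself;
\item the characteristic function of $\{0\}$ lies in $B$ and has norm $1$.
\end{enumerate}
Examples are $l^p$, $1\le p\le\infty$, the space $c_0$, and suitably normalized Orlicz spaces. We always have $l^1\subset B\subset l^\infty$ and $\|\mathbf s\|_\infty\le\|\mathbf s\|_B\le\|\mathbf s\|_1$. We write $X_B$ for the space of $\bx\in X^\Z$ with $(\|x_n\|)_n\in B$, normed by $\|\bx\|_B=\|(\|x_n\|)_n\|_B$.

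Let $\Xi$ be the space of finitely supported sequences in $X^*$. For $\xi\in\Xi$ put
\[
\|\xi\|_{B'}=\sup\Bigl\{\sum_n\|\xi_n\|\,|s_n|:\|\mathbf s\|_B\le1\Bigr\}.
\]
This norm is shift invariant, is monotone in the numbers $\|\xi_n\|$, and satisfies $\|\xi\|_\infty\le\|\xi\|_{B'}\le\|\xi\|_1$. It equals the supremum of $\sum_n\langle\xi_n,u_n\rangle$ over finitely supported $\bu$ with $\|\bu\|_B\le1$. For $B=l^\infty$ it is $\|\xi\|_1$.

\subsection{Shadowing properties}
Let $F=(F_n)_{n\in\Z}$ be a sequence of maps of $X$. The \emph{error} of $\by\in X^\Z$ is the sequence $\be(\by)$ with $e_n(\by)=y_{n+1}-F_n(y_n)$, and $\by$ is a \emph{trajectory} if $\be(\by)=0$.

We say that $F$ has \emph{$B$-Lipschitz shadowing with constant $K>0$} if there is $\delta\in(0,\infty]$ such that, whenever $\be(\by)\in X_B$ and $\|\be(\by)\|_B<\delta$, some trajectory $\bx$ satisfies $\bx-\by\in X_B$ and
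\[
\|\bx-\by\|_B\le K\|\be(\by)\|_B .
\]
The property is \emph{global} if $\delta=\infty$.

We shall establish something stronger. Let $K>0$, $\theta\in(0,1)$ and $\delta\in(0,\infty]$. A \emph{$(K,\theta,\delta)$-shadowing map} for $F$ assigns to each $\by$ with $\|\be(\by)\|_\infty<\delta$ a trajectory $S(\by)$, in such a way that
\begin{equation}\label{loc}
\|S(\by)_n-y_n\|\le K\sup_{k\in\Z}\theta^{|n-k|}\|e_k(\by)\|\quad\text{for $n\in\Z$,}
\end{equation}
and that $S$ is continuous in the product topology on each of the sets
\[
\mathcal Y_R=\{\by\in X^\Z:\|\be(\by)\|_\infty\le R\},\quad R<\delta .
\]
The supremum in~\eqref{loc} is at most $\sum_k\theta^{|k|}\|e_{n+k}(\by)\|$. If $\be(\by)\in X_B$, this series of shifted sequences converges in $B$. Hence
\begin{equation}\label{Best}
\|S(\by)-\by\|_\infty\le K\|\be(\by)\|_\infty,\qquad
\|S(\by)-\by\|_B\le K\frac{1+\theta}{1-\theta}\|\be(\by)\|_B .
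\end{equation}
Thus one shadowing map gives $B$-Lipschitz shadowing for all admissible $B$.

\subsection{The shadowing margin}
For a sequence $\A=(A_n)_{n\in\Z}$ in $\mathcal L(X)$, and for $\bh\in X^\Z$ and $\xi\in\Xi$, set
\[
(L_\A\bh)_n=h_{n+1}-A_nh_n,\qquad (L_\A^*\xi)_n=\xi_{n-1}-A_n^*\xi_n .
\]
Then
\begin{equation}\label{parts}
\sum_n\langle\xi_n,(L_\A\bh)_n\rangle=\sum_n\langle(L_\A^*\xi)_n,h_n\rangle .
\end{equation}
Given a bounded sequence $\bc$ of nonnegative numbers, we define the \emph{margin}
\[
\kappa(\A,\bc)=\inf\Bigl\{\sum_n\bigl(\|(L_\A^*\xi)_n\|-c_n\|\xi_n\|\bigr)_+:\xi\in\Xi,\ \|\xi\|_1=1\Bigr\}.
\]
We write $\kappa(\A,c)$ when $c_n=c$ for all $n$, and $\kappa(\A)=\kappa(\A,0)$. Directly from the definition,
\begin{equation}\label{lip}
|\kappa(\A,\bc)-\kappa(\A',\bc')|\le\sup_n\|A_n-A_n'\|+\sup_n|c_n-c_n'| .
\end{equation}
The function $c\mapsto\kappa(\A,c)$ is therefore continuous, and it is nonincreasing. So it is positive exactly when $c$ is less than the \emph{shadowing radius}
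\[
r(\A)=\inf\{c\ge0:\kappa(\A,c)=0\}\in[0,\infty].
\]

\begin{proposition}\label{prop:rank}
The margin $\kappa(\A,\bc)$ is the infimum of $\kappa(\A+\bC)$ over all sequences $\bC$ in $\mathcal L(X)$ with $\|C_n\|\le c_n$ for every $n$.
\end{proposition}

\begin{proof}
For such $\bC$ we have $\|(L_{\A+\bC}^*\xi)_n\|\ge(\|(L_\A^*\xi)_n\|-c_n\|\xi_n\|)_+$, which gives one inequality.

For the other, fix $\xi\in\Xi$ with $\|\xi\|_1=1$ and $t\in(0,1)$. Let $\zeta_n$ be the nonnegative multiple of $(L_\A^*\xi)_n$ of norm $\min\{\|(L_\A^*\xi)_n\|,tc_n\|\xi_n\|\}$. If $\xi_n=0$, put $C_n=0$. Otherwise choose $v_n$ with $\langle\xi_n,v_n\rangle=1$ and $\|v_n\|\le1/(t\|\xi_n\|)$, and put $C_nx=\langle\zeta_n,x\rangle v_n$. Then $\|C_n\|\le c_n$ and $C_n^*\xi_n=\zeta_n$, so
\[
\kappa(\A+\bC)\le\|L_{\A+\bC}^*\xi\|_1=\sum_n\bigl(\|(L_\A^*\xi)_n\|-tc_n\|\xi_n\|\bigr)_+ .
\]
Let $t\to1$ and take the infimum over $\xi$.
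\end{proof}

\section{Main results}\label{MR}

\subsection{Setup}
Let $\A$ be any sequence in $\mathcal L(X)$ and let $\bc$ be a bounded sequence of nonnegative numbers. We denote by $\mathcal P(\bc)$ the set of sequences $f=(f_n)_{n\in\Z}$ of maps of $X$ such that
\[
\|f_n(x)-f_n(y)\|\le c_n\|x-y\|\quad\text{for $x,y\in X$ and $n\in\Z$.}
\]
The system~\eqref{nnd} is denoted by $\A+f$. No further assumptions are made.

\subsection{Lemmata}
The first three lemmas show that shadowing forces a positive margin.

\begin{lemma}\label{lem:norm}
Let $B$ be admissible and let $\bD$ be a sequence in $\mathcal L(X)$. If $\|\xi\|_{B'}\le K\|L_\bD^*\xi\|_{B'}$ for all $\xi\in\Xi$, then $\kappa(\bD)\ge1/K_B$, where
\[
K_B:=\begin{cases}K&\text{if $B=l^\infty$,}\\ 2K(4K+1)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
For $B=l^\infty$ this is the definition of $\kappa(\bD)$. In general, let $\tau=2K/(2K+1)$. For $\xi\in\Xi$ and $m\in\Z$ put $\xi_n^m=\tau^{|n-m|}\xi_n$. Then
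\[
(L_\bD^*\xi^m)_n=\tau^{|n-m|}(L_\bD^*\xi)_n+\bigl(1-\tau^{|n-m|-|n-1-m|}\bigr)\xi^m_{n-1},
\]
and the last coefficient has modulus at most $\tau^{-1}-1=1/(2K)$. Therefore
\[
\|\xi^m\|_{B'}\le K\sum_n\tau^{|n-m|}\|(L_\bD^*\xi)_n\|+\tfrac12\|\xi^m\|_{B'} .
\]
Since $\|\xi_m\|\le\|\xi^m\|_{B'}$, summation over $m$ gives
\[
\|\xi\|_1\le2K\frac{1+\tau}{1-\tau}\|L_\bD^*\xi\|_1=2K(4K+1)\|L_\bD^*\xi\|_1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:blow}
Let $F$ have $B$-Lipschitz shadowing with constant $K$, let $\bp$ be a trajectory of $F$, and let $\bD$ be a sequence in $\mathcal L(X)$. Suppose that there are positive numbers $\rho_i\to0$ such that, for each $n$,
\[
F_n^i(v):=\rho_i^{-1}\bigl(F_n(p_n+\rho_iv)-p_{n+1}\bigr)\longrightarrow D_nv
\]
uniformly on bounded sets. Then $\kappa(\bD)\ge1/K_B$.
\end{lemma}

\begin{proof}
Fix $\xi\in\Xi$ and a finitely supported $\bu$ with $\|\bu\|_B\le1$. As $F_n^i(0)=0$, there is a sequence $\bv^i$ that vanishes to the left of the support of $\bu$ and satisfies $v^i_{n+1}=F_n^i(v_n^i)+u_n$ for all $n$. By induction on $n$, each sequence $(v_n^i)_i$ is bounded.

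The error of $\bp+\rho_i\bv^i$ is $\rho_i\bu$. So for large $i$ there is a trajectory $\bp+\rho_i(\bv^i-\bh^i)$ with $\|\bh^i\|_B\le K$. Subtracting the two recurrences, we get
\[
u_n=h^i_{n+1}-\bigl(F_n^i(v_n^i)-F_n^i(v_n^i-h_n^i)\bigr).
\]
Hence $(L_\bD\bh^i)_n\to u_n$ for each $n$, and~\eqref{parts} yields
\[
\sum_n\langle\xi_n,u_n\rangle=\lim_{i\to\infty}\sum_n\langle(L_\bD^*\xi)_n,h_n^i\rangle\le K\|L_\bD^*\xi\|_{B'} .
\]
Take the supremum over $\bu$ and apply Lemma~\ref{lem:norm}.
\end{proof}

Next we place countably many linear perturbations at different scales of one nonlinear perturbation.

\begin{lemma}\label{lem:bad}
There is $f\in\mathcal P(\bc)$, with each $f_n$ vanishing outside the unit ball, that has the following property. If $B$ is admissible and $\A+f$ has $B$-Lipschitz shadowing with constant $K$, then $\kappa(\A,\bc)\ge1/K_B$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rank} and~\eqref{lip}, there are sequences $\bC^j$, $j\ge1$, with
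\[
(1+1/j)\|C_n^j\|\le c_n\quad\text{and}\quad\kappa(\A+\bC^j)\to\kappa(\A,\bc).
\]
Let $(j(i))_{i\ge1}$ take every positive integer value infinitely often. Choose numbers $\rho_i>0$ and smooth, compactly supported $\psi_i\colon(0,\infty)\to[0,1]$ with
\[
\psi_i=1\text{ on }[\rho_i/i,i\rho_i],\qquad|t\psi_i'(t)|\le1/j(i)\text{ for }t>0 .
\]
Slowly varying functions of $\log t$ have these properties. They are preserved when $\psi_i$ and $\rho_i$ are dilated together. So we may assume that the supports lie in pairwise disjoint subintervals of $(0,1)$ that tend to $0$. Define $f_n(0)=0$ and
\[
f_n(x)=\sum_i\psi_i(\|x\|)\,C_n^{j(i)}x\quad\text{for }x\ne0 .
\]

Clearly $\|f_n(x)\|\le c_n\|x\|$. This gives the Lipschitz estimate for the endpoints of any segment through $0$. On a segment $s\mapsto z=x+sv$ that avoids $0$, only finitely many terms occur. There $f_n(z)$ is Lipschitz in $s$, and it is differentiable wherever $\|z\|$ is, hence almost everywhere. At such a point the derivative either vanishes or, for the index $i$ with $\|z\|\in\operatorname{supp}\psi_i$, has norm at most
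\[
\bigl(1+\|z\|\,|\psi_i'(\|z\|)|\bigr)\|C_n^{j(i)}\|\,\|v\|\le c_n\|v\| .
\]
Thus $f\in\mathcal P(\bc)$.

The vector $\rho_i^{-1}f_n(\rho_iv)-C_n^{j(i)}v$ vanishes for $1/i\le\|v\|\le i$, and has norm at most $2c_n/i$ for $\|v\|<1/i$. For fixed $j$, we can therefore apply Lemma~\ref{lem:blow} with $\bp=0$, along the indices $i$ with $j(i)=j$. This gives $\kappa(\A+\bC^j)\ge1/K_B$. Now let $j\to\infty$.
\end{proof}

We turn to the construction of trajectories. Fix $b\ge0$ and $\gamma>0$, and set
\begin{equation}\label{Hq}
H=\frac1{\gamma+b},\qquad q=\frac b{\gamma+b},\qquad\text{so that}\quad\frac H{1-q}=\frac1\gamma .
\end{equation}
Let $\mathcal D$ be the set of all triples of sequences $(\A,\bc,\bu)$ in $\mathcal L(X)\times[0,b]\times X$ with $\kappa(\A,\bc)\ge\gamma$ and $\|\bu\|_\infty\le1$. This set is shift invariant, and we give it the product topology.

\begin{lemma}\label{lem:sep}
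For $(\A,\bc,\bu)\in\mathcal D$, $N\ge1$ and $\eta>0$, there are $h_0,\dots,h_N\in X$ of norm at most $H$ such that
\begin{equation}\label{window}
\|u_n+h_{n+1}-A_nh_n\|+c_n\|h_n\|<q+\eta\quad\text{for }0\le n<N .
\end{equation}
\end{lemma}

\begin{proof}
Equip $(X\times X)^N$ with the norm $\max_n(\|x_n\|+\|x_n'\|)$, and consider the convex set
\[
\mathcal C=\bigl\{(u_n+h_{n+1}-A_nh_n,\ c_nh_n)_{0\le n<N}:\|h_0\|,\dots,\|h_N\|\le H\bigr\}.
\]
Suppose that $\mathcal C$ misses the open ball of radius $q+\eta$ about $0$. By the Hahn--Banach theorem, some functional of norm one is at least $q+\eta$ on $\mathcal C$. It is given by pairs $(\xi_n,\zeta_n)\in X^*\times X^*$, $0\le n<N$, for which the numbers $\lambda_n=\max\{\|\xi_n\|,\|\zeta_n\|\}$ sum to $1$. Extend $\xi$, $\zeta$ and $\lambda$ by zero, and note that $L_\A^*\xi$ is supported in $\{0,\dots,N\}$. Using~\eqref{parts} and taking the infimum over each $h_n$, we obtain
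\begin{equation}\label{sepa}
q+\eta\le\sum_n\langle\xi_n,u_n\rangle-H\sum_n\|(L_\A^*\xi)_n+c_n\zeta_n\| .
\end{equation}
For each $n$,
\begin{align*}
\|(L_\A^*\xi)_n+c_n\zeta_n\|&\ge\bigl(\|(L_\A^*\xi)_n\|-c_n\lambda_n\bigr)_+\\
&\ge\bigl(\|(L_\A^*\xi)_n\|-c_n\|\xi_n\|\bigr)_+-b(\lambda_n-\|\xi_n\|).
\end{align*}
Put $a=\|\xi\|_1$. The first sum in~\eqref{sepa} is at most $a$, and the second is at least $\gamma a-b(1-a)$. Hence
\[
q+\eta\le a-H\bigl((\gamma+b)a-b\bigr)=q,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:sel}
For each $\eta>0$ there is a continuous map $\mathcal H\colon\mathcal D\to X^\Z$ that commutes with the shift and is such that $\bh=\mathcal H(\A,\bc,\bu)$ satisfies
\[
\|h_n\|\le H\quad\text{and}\quad\|u_n+(L_\A\bh)_n\|+c_n\|h_n\|\le q+2\eta\quad\text{for }n\in\Z .
\]
\end{lemma}

\begin{proof}
Take $N$ with $2H/N\le\eta$. Let $\mathcal D_N$ be the metric space of restrictions of elements of $\mathcal D$ to $\{0,\dots,N-1\}$. A tuple given by Lemma~\ref{lem:sep} for one point of $\mathcal D_N$ satisfies~\eqref{window} on a neighborhood of that point. For each point, the tuples that satisfy the conclusion of the lemma form a convex set. A locally finite partition of unity therefore gives a continuous map $(g_0,\dots,g_N)\colon\mathcal D_N\to X^{N+1}$ that satisfies this conclusion at every point.

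Given $d=(\A,\bc,\bu)\in\mathcal D$ and $j\in\Z$, let $d^j\in\mathcal D_N$ be the restriction of $\sigma^jd$. Put $h_n^j=g_{n-j}(d^j)$ for $j\le n\le j+N$, and define
\[
\mathcal H(d)_n=h_n:=\frac1N\sum_{j=n-N+1}^nh_n^j .
\]
This map is continuous and commutes with the shift, and $\|h_n\|\le H$. Moreover,
\[
u_n+(L_\A\bh)_n=\frac1N\sum_{j=n-N+1}^n\bigl(u_n+h^j_{n+1}-A_nh_n^j\bigr)+\frac{h_{n+1}^{n+1}-h_{n+1}^{n-N+1}}N .
\]
The last term has norm at most $\eta$. Averaging the inequalities~\eqref{window} gives the result.
\end{proof}

In the last lemma we let the linear part depend on the point. This will be used in Section~\ref{App}.

\begin{lemma}\label{lem:iter}
Given $b\ge0$, $\gamma>0$ and $K>1/\gamma$, there is $\theta\in(0,1)$, depending only on these numbers, with the following property. Let $F_n\colon X\to X$ and $\mathcal A_n\colon X\to\mathcal L(X)$ be continuous, let $0\le c_n\le b$, and let $\delta\in(0,\infty]$. Assume that
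\begin{enumerate}
\item[(a)] $\|F_n(x+v)-F_n(x)-\mathcal A_n(x)v\|\le c_n\|v\|$ for all $n$, $x$ and $\|v\|<\delta/\gamma$;
\item[(b)] $\kappa((\mathcal A_n(y_n))_n,\bc)\ge\gamma$ whenever $\|\be(\by)\|_\infty<\delta$.
\end{enumerate}
Then $F$ has a $(K,\theta,\delta)$-shadowing map. If $F_n$, $\mathcal A_n$ and $c_n$ are $m$-periodic in $n$, this map commutes with $\sigma^m$.
\end{lemma}

\begin{proof}
By~\eqref{Hq}, there is $\eta>0$ with $q':=q+3\eta<1$ and $H/(1-q')\le K$. Choose $\theta\in(0,1)$ with $(\theta^{-1}-1)H\le\eta$, and take $\mathcal H$ from Lemma~\ref{lem:sel}. For $\by$ with $\|\be(\by)\|_\infty<\delta$ put
\[
w_n=w_n(\by)=\sup_k\theta^{|n-k|}\|e_k(\by)\| .
\]
Then $\|e_n(\by)\|\le w_n\le\|\be(\by)\|_\infty$, and
\begin{equation}\label{temp}
\theta^{|n-k|}w_k\le w_n,\qquad|w_{n+1}-w_n|\le(\theta^{-1}-1)w_n .
\end{equation}

If $\be(\by)=0$, set $\mathcal T\by=\by$. Otherwise all $w_n$ are positive, and we set
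\[
A_n=\mathcal A_n(y_n),\quad u_n=\frac{e_n(\by)}{w_n},\quad\bh=\mathcal H(\A,\bc,\bu),\quad(\mathcal T\by)_n=y_n+w_nh_n .
\]
Here $(\A,\bc,\bu)\in\mathcal D$ by (b). Since $\|w_nh_n\|\le H\|\be(\by)\|_\infty<\delta/\gamma$, assumption (a) gives
\[
e_n(\mathcal T\by)=w_n\bigl(u_n+(L_\A\bh)_n\bigr)+(w_{n+1}-w_n)h_{n+1}+z_n
\]
with $\|z_n\|\le c_nw_n\|h_n\|$. By Lemma~\ref{lem:sel} and~\eqref{temp}, $\|e_n(\mathcal T\by)\|\le q'w_n$. Thus $\mathcal T$ maps each $\mathcal Y_R$, $R<\delta$, into itself. Using~\eqref{temp} again, we find that $w_n(\mathcal T\by)\le q'w_n(\by)$. Consequently,
\[
\|(\mathcal T^{i+1}\by)_n-(\mathcal T^i\by)_n\|\le H(q')^iw_n(\by)\quad\text{for }i\ge0 .
\]
The limit $S(\by)=\lim_i\mathcal T^i\by$ therefore exists, uniformly on $\mathcal Y_R$, and satisfies~\eqref{loc}. It is a trajectory because the errors tend to zero and each $F_n$ is continuous.

On $\mathcal Y_R$, the function $w_n$ is a uniform limit of maxima of finitely many continuous functions, so it is continuous. Hence $\mathcal T$ is continuous at each point of $\mathcal Y_R$ with nonzero error. At the other points, continuity follows from $\|(\mathcal T\by)_n-y_n\|\le Hw_n(\by)$. Thus $S$ is continuous on $\mathcal Y_R$. In the periodic case $\mathcal T$ commutes with $\sigma^m$, and so does $S$.
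\end{proof}

\subsection{Main results}
We can now state and prove the characterization.

\begin{theorem}\label{thm:main}
Let $\A$ be a sequence in $\mathcal L(X)$, let $\bc$ be a bounded sequence of nonnegative numbers, and put $\kappa=\kappa(\A,\bc)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa>0$;
\item[(ii)] for some admissible $B$, the linear systems $\A+\bC$ with $\|C_n\|\le c_n$ have $B$-Lipschitz shadowing with a common constant;
\item[(iii)] for each $f\in\mathcal P(\bc)$ there is an admissible $B$ such that $\A+f$ has $B$-Lipschitz shadowing;
\item[(iv)] for each $f\in\mathcal P(\bc)$ and each admissible $B$, the system $\A+f$ has global $B$-Lipschitz shadowing.
\end{enumerate}
Suppose that these conditions hold and let $K>1/\kappa$. Then there is $\theta\in(0,1)$, depending only on $K$, $\kappa$ and $\sup_nc_n$, such that $\A+f$ has a $(K,\theta,\infty)$-shadowing map for every $f\in\mathcal P(\bc)$.

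The value $1/\kappa$ is optimal. For $B=l^\infty$, every common constant in {\rm(ii)} is at least $1/\kappa$. There is also a single $f\in\mathcal P(\bc)$ for which every $l^\infty$-Lipschitz shadowing constant of $\A+f$ is at least $1/\kappa$.
\end{theorem}

\begin{proof}
Assume (i). Lemma~\ref{lem:iter}, with $F_n=A_n+f_n$, $\mathcal A_n\equiv A_n$, $b=\sup_nc_n$, $\gamma=\kappa$ and $\delta=\infty$, provides the shadowing maps. By~\eqref{Best}, they give (ii) and (iv). Clearly (iv) implies (iii).

If (iii) holds, we apply it to the perturbation of Lemma~\ref{lem:bad} and get $\kappa\ge1/K_B>0$ for some $B$ and $K$. If (ii) holds with constant $K$, then Lemma~\ref{lem:blow} with $\bp=0$ gives $\kappa(\A+\bC)\ge1/K_B$ for all the sequences $\bC$. Hence $\kappa\ge1/K_B$ by Proposition~\ref{prop:rank}. Since $K_B=K$ for $B=l^\infty$, these two arguments also prove the optimality statements.
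\end{proof}

\begin{corollary}\label{cor:radius}
Let $B$ be admissible and $c\ge0$. All systems~\eqref{nnd} with $\sup_n\Lip(f_n)\le c$ have $B$-Lipschitz shadowing if and only if $c<r(\A)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the constant sequence $c_n=c$.
\end{proof}

Throughout the range of Theorem~\ref{thm:main}, uniqueness is decided by the equation
\begin{equation}\label{ld}
x_{n+1}=A_nx_n,\quad n\in\Z .
\end{equation}

\begin{theorem}\label{thm:uniq}
Let $\kappa(\A,\bc)>0$ and $f\in\mathcal P(\bc)$.
\begin{enumerate}
\item If~\eqref{ld} has no nonzero bounded solution, then any two trajectories of $\A+f$ at bounded distance coincide. In particular, shadowing trajectories are unique.
\item Otherwise, for every trajectory $\bp$ of $\A+f$, every admissible $B$ and every $\varepsilon>0$, there is a trajectory $\bx\ne\bp$ with $\|\bx-\bp\|_B\le\varepsilon$.
\end{enumerate}
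\end{theorem}

\begin{proof}
Fix a trajectory $\bp$. After replacing $f_n$ by $f_n(p_n+\cdot)-f_n(p_n)$, we may assume that $\bp=0$ and $f_n(0)=0$. Take $K$ and $\theta$ from Theorem~\ref{thm:main}, and let $b=\sup_nc_n$. Call $t\in[0,1]$ \emph{rigid} if $0$ is the only bounded trajectory of $\A+tf$.

Let $t$ be rigid, let $s\in[0,1]$, and let $\bv$ be a bounded trajectory of $\A+sf$. Its error with respect to $\A+tf$ has supremum norm at most $b|s-t|\,\|\bv\|_\infty$. The trajectory that shadows it is bounded, hence zero. So $\|\bv\|_\infty\le Kb|s-t|\,\|\bv\|_\infty$, and $s$ is rigid whenever $Kb|s-t|<1$. It follows that $0$ is rigid if and only if $1$ is. This proves (1).

For (2), suppose that $\A+f$ has no nonzero trajectory with $\|\bx\|_B\le\varepsilon$. It suffices to show that $1$ is then rigid. Let $S$ be the shadowing map and let $\by$ be finitely supported. The errors of $s\by$, $0\le s\le1$, are uniformly bounded and supported in a fixed finite set. So the path $s\mapsto S(s\by)$ is continuous in each coordinate, and $\|S(s\by)_n\|\le M\theta^{|n|}$ for some $M$ by~\eqref{loc}. The path is therefore continuous in $X_{l^1}$, hence in $X_B$. It starts at $0$, which is an isolated trajectory, so $S(\by)=0$.

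Now let $\bv$ be a bounded trajectory. Let $y_n=v_n$ for $|n|\le m$ and $y_n=0$ otherwise. The only possibly nonzero errors are $e_{-m-1}(\by)=v_{-m}$ and $e_m(\by)=-v_{m+1}$. Since $S(\by)=0$, estimate~\eqref{loc} gives $\|v_n\|\le K\theta^{m-|n|}\|\bv\|_\infty$ for $|n|\le m$. Letting $m\to\infty$, we get $\bv=0$.
\end{proof}

\begin{remark}
In~\cite{BD1}, the bound $c$ on the derivatives of the $f_n$ is chosen so that the operators $L_{\A+\bC}$ with $\|C_n\|\le c$ have uniformly bounded inverses on $X_B$. This implies condition (ii), and an exponential dichotomy excludes nonzero bounded solutions of~\eqref{ld}. Theorems~\ref{thm:main} and~\ref{thm:uniq} thus contain the main theorem of~\cite{BD1}, with the same $c$.
\end{remark}

The closing lemma of~\cite{BD1} was derived from uniqueness. It remains true when uniqueness fails.

\begin{corollary}
Let $\kappa=\kappa(\A,\bc)>0$, $K>1/\kappa$ and $f\in\mathcal P(\bc)$. If $\A$, $\bc$, $f$ and $\by\in X^\Z$ are $m$-periodic, then $\A+f$ has an $m$-periodic trajectory $\bx$ with $\|\bx-\by\|_\infty\le K\|\be(\by)\|_\infty$.
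\end{corollary}

\begin{proof}
By Lemma~\ref{lem:iter}, $\sigma^mS(\by)=S(\sigma^m\by)=S(\by)$.
\end{proof}

\subsection{Shadowing of linear systems}
For the linear equation~\eqref{ld}, scaling shows that Lipschitz shadowing is the same as shadowing in the usual $\varepsilon$--$\delta$ sense.

\begin{corollary}\label{cor:lin}
Equation~\eqref{ld} has $B$-Lipschitz shadowing for one admissible $B$ if and only if it has it for all of them, and this happens exactly when $r(\A)>0$. In that case, the infimum $K_0$ of its $l^\infty$-shadowing constants equals $1/\kappa(\A)$, and $r(\A)\ge1/K_0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\bc=0$. By~\eqref{lip}, $\kappa(\A,c)\ge\kappa(\A)-c$.
\end{proof}

Corollaries~\ref{cor:radius} and~\ref{cor:lin} contain~\cite[Theorem~3.4]{DP}. If arbitrary perturbations of the operator $L_\A$ were allowed, the radius would be the reciprocal of the best constant, as in~\cite{DLR}. Our perturbations act at each time separately. It is known from the theory of stability radii~\cite{HIP} that such a restriction can enlarge the radius, and it does so here.

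\begin{example}\label{ex:gap}
Let $X=\R$ and $M\ge1$. Put $A_n=2$ for $n\le0$, $A_n=1$ for $1\le n\le M$, and $A_n=1/2$ for $n>M$. All solutions of~\eqref{ld} are bounded, so there is no exponential dichotomy. We claim that $r(\A)=1/2$.

If $|C_n|\le c<1/2$, solve $L_{\A+\bC}\bh=\be$ forwards and backwards from $h_1=0$. Outside $\{1,\dots,M\}$ both recursions are uniform contractions, so $\|\bh\|_\infty\le K(M,c)\|\be\|_\infty$. This gives (ii). For $c=1/2$, the characteristic function of $\{M+1,\dots,M+m\}$ shows that $\kappa(\A,c)\le1/m$ for every $m$. This proves the claim.

On the other hand, the characteristic function of $\{1,\dots,M\}$ gives $\kappa(\A)\le2/M$. By Lemma~\ref{lem:blow}, any $B$-shadowing constant $K$ of~\eqref{ld} satisfies $2K(4K+1)\ge M/2$. So the usual threshold $1/K$ tends to zero as $M\to\infty$, uniformly in $B$, while the true threshold stays equal to $1/2$.
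\end{example}

\begin{example}
Let $X$ be a complex Hilbert space and let $A_n=T$ be a fixed complex-linear operator. Then
\[
r(\A)=s:=\inf\{\|T^*v-zv\|:|z|=1,\ \|v\|=1\}.
\]
To see this, identify $X^*$ with $X$. By Plancherel's theorem, $\|L_\A^*\xi\|_2\ge s\|\xi\|_2$. Hence $\|L_{\A+\bC}^*\xi\|_2\ge(s-c)\|\xi\|_2$ if $\|C_n\|\le c<s$. Lemma~\ref{lem:norm} and Proposition~\ref{prop:rank} then give $\kappa(\A,c)>0$. If $c>s$, choose $z$ and $v$ as above with $\|T^*v-zv\|\le c$. The sequence equal to $z^{-n}v$ for $1\le n\le m$, and to zero elsewhere, shows that $\kappa(\A,c)\le(1+\|T\|)/m$ for every $m$. For normal $T$, the radius is thus the distance from the spectrum to the unit circle.
\end{example}

\section{Applications}\label{App}

\subsection{Systems without a linear part}
Let $G_n\colon X\to X$, $n\in\Z$, be differentiable maps such that
\begin{equation}\label{omega}
\omega(t):=\sup\{\|d_xG_n-d_yG_n\|:n\in\Z,\ \|x-y\|\le t\}\to0\quad\text{as }t\to0 .
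\end{equation}

\begin{theorem}\label{thm:smooth}
Suppose that $G$ satisfies~\eqref{omega} and has $l^\infty$-Lipschitz shadowing with constant $K_0$. Let $0\le c<1/K_0$ and $K>K_0/(1-cK_0)$. Then there are $\delta>0$ and $\theta\in(0,1)$ such that $G+f$ has a $(K,\theta,\delta)$-shadowing map whenever
\[
\Lip(f_n)\le c\quad\text{and}\quad\sup_{x\in X}\|f_n(x)\|\le\delta\quad\text{for all }n\in\Z .
\]
In particular, $G$ and all these perturbations have $B$-Lipschitz shadowing for every admissible $B$.
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ with $\gamma:=1/K_0-c-2\varepsilon>1/K$. Take $\delta>0$ so small that $\omega(2K_0\delta)\le\varepsilon$, that $\omega(\delta/\gamma)\le\varepsilon$, and that the shadowing property of $G$ applies to errors smaller than $2\delta$. We apply Lemma~\ref{lem:iter} with $F_n=G_n+f_n$, $\mathcal A_n(x)=d_xG_n$ and $c_n=b=c+\varepsilon$.

Assumption (a) follows from the mean value inequality. To check (b), let $\by$ have error less than $\delta$ with respect to $F$. Its error with respect to $G$ is less than $2\delta$, so $G$ has a trajectory $\bp$ with $\|\bp-\by\|_\infty\le2K_0\delta$. Lemma~\ref{lem:blow} gives $\kappa((d_{p_n}G_n)_n)\ge1/K_0$. By~\eqref{lip},
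\[
\kappa\bigl((d_{y_n}G_n)_n,c+\varepsilon\bigr)\ge1/K_0-\varepsilon-(c+\varepsilon)=\gamma .\qedhere
\]
\end{proof}

\subsection{Topological stability and the Grobman--Hartman theorem}
The continuity of shadowing maps produces semiconjugacies without any use of expansivity.

\begin{corollary}\label{cor:top}
Let $F$ have a $(K,\theta,\delta)$-shadowing map $S$, as do the systems in Theorems~\ref{thm:main} and~\ref{thm:smooth}. Let $\tilde F_n$ be homeomorphisms of $X$ with
\[
d:=\sup_{n,x}\|F_n(x)-\tilde F_n(x)\|<\delta .
\]
Then there are continuous maps $\Phi_m\colon X\to X$, $m\in\Z$, such that
\begin{equation}\label{conj}
\Phi_{m+1}\circ\tilde F_m=F_m\circ\Phi_m\quad\text{and}\quad\sup_x\|\Phi_m(x)-x\|\le Kd .
\end{equation}
If $\tilde F_n$ is independent of $n$ and $S$ commutes with $\sigma$, then $\Phi_m$ is independent of $m$.
\end{corollary}

\begin{proof}
Let $\by^{m,x}$ be the trajectory of $\tilde F$ that equals $x$ at time $m$. It lies in $\mathcal Y_d$ and depends continuously on $x$ in the product topology. Put $\Phi_m(x)=S(\by^{m,x})_m$. Since $\by^{m+1,\tilde F_m(x)}=\by^{m,x}$, the identity in~\eqref{conj} holds, and the estimate follows from~\eqref{loc}. In the autonomous case $\by^{m,x}=\sigma^{-m}\by^{0,x}$, which gives the last assertion.
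\end{proof}

\begin{remark}
For the systems of Theorem~\ref{thm:main}, this extends the topological stability in~\cite[Theorem~3.5]{DP} to the whole range $\kappa(\A,\bc)>0$.

Next, let $G$ be a diffeomorphism of $X$ with uniformly continuous derivative and with Lipschitz shadowing. For autonomous data, the maps in Theorem~\ref{thm:smooth} commute with $\sigma$, by Lemma~\ref{lem:iter}. So $G$ is topologically stable. Moreover, there are semiconjugacies in both directions between $G$ and any homeomorphism $G+f$ for which $\Lip(f)$ and $\sup_x\|f(x)\|$ are small. In~\cite{Tik} these conclusions are derived from generalized hyperbolicity. As recalled there, that condition implies Lipschitz shadowing. The converse fails already for linear operators~\cite{MTST,Pituk}.
\end{remark}

Finally, when shadowing is unique, the nonautonomous Grobman--Hartman theorem holds in the whole range of Theorem~\ref{thm:main}. It is the case $g=0$ of the next statement.

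\begin{corollary}\label{cor:GH}
Suppose that $\kappa=\kappa(\A,\bc)>0$ and that~\eqref{ld} has no nonzero bounded solution. Let $f,g\in\mathcal P(\bc)$ be such that all $\tilde F_n=A_n+f_n$ and $F_n=A_n+g_n$ are homeomorphisms and $d=\sup_{n,x}\|f_n(x)-g_n(x)\|<\infty$. Then there is a unique sequence of maps $\Phi_m$ with $\Phi_{m+1}\circ\tilde F_m=F_m\circ\Phi_m$ and $\sup_{m,x}\|\Phi_m(x)-x\|<\infty$. These maps are homeomorphisms, and the supremum is at most $d/\kappa$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:top} gives continuous maps $\Phi_m$. Any sequence as in the statement sends each trajectory of $\tilde F$ to a trajectory of $F$ at bounded distance, so it is unique by Theorem~\ref{thm:uniq}. We may therefore let $K\to1/\kappa$ in~\eqref{conj}.

Exchanging $F$ and $\tilde F$ gives continuous maps $\Psi_m$ in the other direction. The compositions $\Psi_m\circ\Phi_m$ send each trajectory of $\tilde F$ to a trajectory of $\tilde F$ at bounded distance, so they equal $\Id$ by Theorem~\ref{thm:uniq}. In the same way $\Phi_m\circ\Psi_m=\Id$.
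\end{proof}

When~\eqref{ld} has nonzero bounded solutions, our argument does not decide whether the semiconjugacies can be chosen to be homeomorphisms. See~\cite{MTST} for a positive answer, for small perturbations of a single operator, under a complementability assumption.

\begin{thebibliography}{99}

\bibitem{ABK} A. Aldroubi, A. Baskakov and I. Krishtal, \emph{Slanted matrices, Banach frames, and sampling}, J. Funct. Anal. 255 (2008), 1667--1691.

\bibitem{BD1} L. Backes and D. Dragi\v cevi\'c, \emph{Shadowing for nonautonomous dynamics}, arXiv:1803.06402.

\bibitem{BD2} L. Backes and D. Dragi\v cevi\'c, \emph{Shadowing for infinite dimensional dynamics and exponential trichotomies}, arXiv:1905.08251.

\bibitem{BD3} L. Backes and D. Dragi\v cevi\'c, \emph{A general approach to nonautonomous shadowing for nonlinear dynamics}, arXiv:2012.06797.

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and E. R. Pujals, \emph{Expansivity and shadowing in linear dynamics}, J. Math. Anal. Appl. 461 (2018), 796--816.

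\bibitem{DLR} A. L. Dontchev, A. S. Lewis and R. T. Rockafellar, \emph{The radius of metric regularity}, Trans. Amer. Math. Soc. 355 (2003), 493--517.

\bibitem{DO} D. Dragi\v cevi\'c and M. Onitsuka, \emph{New conditions for Lipschitz shadowing of nonautonomous dynamics}, arXiv:2611.39545.

\bibitem{DP} D. Dragi\v cevi\'c and M. Pituk, \emph{Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics}, arXiv:2610.08426.

\bibitem{FP} M. Fabian and D. Preiss, \emph{A generalization of the interior mapping theorem of Clarke and Pourciau}, Comment. Math. Univ. Carolin. 28 (1987), 311--324.

\bibitem{Gr} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17 (1950), 111--114.

\bibitem{HIP} D. Hinrichsen, A. Ilchmann and A. J. Pritchard, \emph{Robustness of stability of time-varying linear systems}, J. Differential Equations 82 (1989), 219--250.

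\bibitem{MTST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos, \emph{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021.

\bibitem{Pal} K. Palmer, \emph{Shadowing in Dynamical Systems. Theory and Applications}, Kluwer, Dordrecht, 2000.

\bibitem{Pil} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, Berlin, 1999.

\bibitem{PT} S. Yu. Pilyugin and S. Tikhomirov, \emph{Lipschitz shadowing implies structural stability}, Nonlinearity 23 (2010), 2509--2515.

\bibitem{Pituk} M. Pituk, \emph{Resolving the generalized hyperbolicity conjecture for shadowing}, arXiv:2608.19499.

\bibitem{Tik} S. Tikhomirov, \emph{Discontinuous generalized hyperbolicity and structural stability}, arXiv:2610.04179.

\end{thebibliography}

\end{document}
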